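# A bicommutant proof of the spectrum theorem for Beurling–Fourier algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghandehari, Lee, Ludwig, Spronk and Turowska determined the spectrum of a Beurling–Fourier algebra whose weight is extended from a closed subgroup, for five families of Lie groups. We give a short proof of their theorem, based on a disjoint-support argument and the bicommutant theorem. The argument applies to every locally compact group, every closed subgroup and every weight on the dual of that subgroup, whether or not it is bounded below.

## 1. Statement and history

### Setting

Let $G$ be a locally compact group with left regular representation $\lambda$, and let $VN(G)=\lambda(G)''$. The predual of $VN(G)$ is the Fourier algebra $A(G)$. It consists of the functions
$$u_{\xi,\eta}(s)=(\lambda(s)\xi\mid\eta),\qquad \xi,\eta\in L^2(G),$$
with pairing $\langle T,u_{\xi,\eta}\rangle=(T\xi\mid\eta)$. The coproduct $\Gamma$ is the normal $*$-homomorphism with $\Gamma(\lambda(s))=\lambda(s)\otimes\lambda(s)$.

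We use the definitions of [GLLST]. A *weight on the dual of $G$* is an injective positive self-adjoint operator $W$, affiliated with $VN(G)$, such that $\Gamma(W)(W^{-1}\otimes W^{-1})$ is densely defined and its closure is a contraction $\Omega_W$ satisfying
$$(\Gamma\otimes\mathrm{id})(\Omega_W)\,(\Omega_W\otimes1)=(\mathrm{id}\otimes\Gamma)(\Omega_W)\,(1\otimes\Omega_W).$$
The *Beurling–Fourier algebra* $A(G,W)$ is the space $A(G)$ with the product
$$\langle T,u\cdot_Wv\rangle=\langle\Gamma(T)\Omega_W,u\otimes v\rangle .$$
Directly from this definition,
$$\operatorname{Spec}A(G,W)=\{\sigma\in VN(G)\setminus\{0\}:\ \Gamma(\sigma)\Omega_W=\sigma\otimes\sigma\}.\tag{1}$$
In the second model of [GLLST], the character $\sigma$ is written $\sigma W$.

For a closed subgroup $H$, Herz's restriction theorem [H] gives a normal embedding $\iota:VN(H)\to VN(G)$ with $\iota(\lambda_H(h))=\lambda(h)$. If $V$ is a weight on the dual of $H$, the *extended weight* $W=\iota(V)$ is obtained by applying $\iota$ to the spectral measure of $V$.

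### Results

**Theorem 1.** *Let $H$ be a closed subgroup of a locally compact group $G$, and let $V$ be any weight on the dual of $H$. Then $W=\iota(V)$ is a weight, and*
$$\operatorname{Spec}A(G,W)=\{\lambda(g)\iota(\tau):\ g\in G,\ \tau\in\operatorname{Spec}A(H,V)\}.$$
*The map $(g,\tau)\mapsto\lambda(g)\iota(\tau)$ is continuous and open. Its fibres are the sets $\{(gh,\lambda_H(h)^{-1}\tau):h\in H\}$.*

If $G$ is a Lie group and $X\in\mathfrak g$, let $\partial\lambda(X)$ be the skew-adjoint generator of $t\mapsto\lambda(\exp tX)$. The positive operator $e^{i\partial\lambda(X)}$ represents the point $\exp(iX)$ of the complexification $G_{\mathbb C}$.

**Theorem 2.** *Let $G$ be a Lie group and $H$ a closed subgroup that is either compact, or connected and abelian. Let $V$ be any weight on the dual of $H$, let $W=\iota(V)$, and put*
$$C=\{X\in\mathfrak h:\ e^{i\partial\lambda_H(X)}V^{-1}\text{ is bounded}\}.$$
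*Then*
$$(g,X)\longmapsto\lambda(g)\,\overline{e^{i\partial\lambda(X)}W^{-1}}$$
*is a homeomorphism of $G\times C$ onto $\operatorname{Spec}A(G,W)$.*

Writing $g\exp(iX)$ for this character, the conclusion reads
$$\operatorname{Spec}A(G,W)\cong\{g\exp(iX):\ g\in G,\ X\in\mathfrak h,\ \exp(iX)\in\operatorname{Spec}A(H,V)\}.\tag{2}$$

Formula (2) is the main theorem of [GLLST, §§5–9]. It is proved there for compact connected Lie groups, the Heisenberg group $\mathbb H$, the reduced Heisenberg group $\mathbb H_r$, the motion group $E(2)$, and its cover $\widetilde E(2)$. Every subgroup treated there is compact or connected abelian, so Theorem 2 contains all these cases.

### Previous proofs

Central weights on compact groups were treated by Ludwig, Spronk and Turowska [LST].

For each noncompact group, [GLLST] builds special dense subalgebras from the Plancherel decomposition, solves a Cauchy equation on them, and applies the theory of entire vectors. Separate estimates, also needed in the compact case, exclude the directions $X\notin\mathfrak h$.

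The simplest earlier approach that I know is due to Giselsson and Turowska [GT]. For $\omega=W^{-1}$ bounded, they prove under suitable conditions that characters satisfy $S(\sigma)\sigma=S(\omega)\omega$, where $S$ is the antipode. From this they construct a closed operator $T_\sigma$ with $\Gamma(T_\sigma)=T_\sigma\otimes T_\sigma$, and they classify such operators. This covers arbitrary groups with weights extended from abelian or compact subgroups, as well as other weights not considered here.

Lee and Lee [LL] give a further approach for simply connected nilpotent groups, through analytic subalgebras. Both [GT] and [LL] assume that $W$ is bounded below.

### What is new

The new ingredient is Lemma 3 below, whose proof involves only bounded operators. It needs no Plancherel theory, analytic vectors, antipode, closability argument or classification of unbounded group-like operators. It reduces (2) to the classical case $G=H$. As far as I know, Theorem 1 is also new in this unconditional form.

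Sections 2–4 prove Theorems 1 and 2. Section 5 is a supplement with short proofs of the two other spectrum theorems of [GLLST], which concern Laplacian and polynomial weights.

## 2. The key lemma

We use two elementary facts from [E]. Compactly supported functions are dense in $A(G)$. If $K\subset O$ with $K$ compact and $O$ open, then some $\phi\in A(G)$ equals $1$ on $K$ and has compact support in $O$.

**Lemma 3.** *Let $H$ be a closed subgroup of $G$, let $N=\lambda(H)''$, and let $\Omega\in N\bar\otimes N$. If $\sigma\in VN(G)$ is nonzero and*
$$\Gamma(\sigma)\Omega=\sigma\otimes\sigma,$$
*then $\sigma\in\lambda(g)N$ for some $g\in G$.*

*Proof.* Call $g$ a *support point* of $\sigma$ if every neighbourhood of $g$ contains the support of some $v\in A(G)$ with $\langle\sigma,v\rangle\ne0$. A support point exists, since otherwise a partition of unity would show that $\sigma$ kills all compactly supported functions. Replacing $\sigma$ by $\lambda(g)^{-1}\sigma$, which satisfies the same equation, we may assume that $e$ is a support point. We show that $\sigma\in N$.

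**Step 1: $\sigma$ kills every $u\in A(G)$ whose support $K$ is compact and disjoint from $H$.**

The set $KH$ is closed and does not contain $e$. So some $v\in A(G)$ vanishes on $KH$ and has $\langle\sigma,v\rangle\neq0$. For $h,k\in H$, the function $s\mapsto u(sh)v(sk)$ is identically zero. Hence
$$\langle\Gamma(\sigma)(\lambda(h)\otimes\lambda(k)),u\otimes v\rangle=\langle\sigma,u(\cdot\,h)\,v(\cdot\,k)\rangle=0 .$$
The operator $\Omega$ lies in the weak\* closed span of the $\lambda(h)\otimes\lambda(k)$. Therefore
$$\langle\sigma,u\rangle\langle\sigma,v\rangle=\langle\Gamma(\sigma)\Omega,u\otimes v\rangle=0,$$
and $\langle\sigma,u\rangle=0$.

**Step 2: $\sigma$ commutes with multiplication by every bounded Borel function $f$ such that $f(hx)=f(x)$ for all $h\in H$, $x\in G$.**

Let $E=HE$ be a Borel set. Suppose $\xi,\eta\in L^2(G)$ are supported in compact sets $K\subset E$ and $L\subset G\setminus E$, respectively. Then $u_{\xi,\eta}$ is supported in the compact set $LK^{-1}$, which is disjoint from $H$. By Step 1, $(\sigma\xi\mid\eta)=0$.

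By regularity of Haar measure, $\sigma$ preserves $L^2(E)$. The same applies to $G\setminus E$, so $\sigma$ commutes with $1_E$. Finally, $f$ is a uniform limit of linear combinations of such indicators.

**Step 3: $\sigma$ commutes with every $P\in N'$.**

On $L^2(G)\otimes L^2(G)=L^2(G;L^2(G))$, define the unitary $(UF)(x)=\lambda(x)F(x)$. Then
$$\Gamma(T)=U(T\otimes1)U^*\qquad(T\in VN(G)),$$
as one checks on $T=\lambda(s)$. The operator $U^*(1\otimes P)U$ is multiplication by the operator-valued function
$$x\longmapsto\lambda(x)^{-1}P\lambda(x).$$
This function is unchanged under $x\mapsto hx$, because $P$ commutes with $\lambda(H)$. Its matrix entries in an orthonormal basis are therefore bounded, continuous and left $H$-invariant.

By Step 2, $\sigma\otimes1$ commutes with $U^*(1\otimes P)U$. Equivalently, $1\otimes P$ commutes with $\Gamma(\sigma)$. It also commutes with $\Omega$, and hence with $\Gamma(\sigma)\Omega=\sigma\otimes\sigma$. Thus $\sigma\otimes(\sigma P-P\sigma)=0$, which gives $\sigma P=P\sigma$.

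We conclude that $\sigma\in N''=N$. ∎

*Credit.* The unitary $U$ is the usual Kac–Takesaki, or Fell absorption, unitary. After Step 1 one could instead finish by quoting spectral synthesis for closed subgroups, due to Takesaki and Tatsuuma [TT] (see also [H]). Steps 2 and 3 are in the spirit of that work, and our second use of the character equation makes the citation unnecessary.

## 3. Proof of Theorem 1

**Transporting the weight.** Let $\pi:M\to\pi(M)$ be a normal $*$-isomorphism of von Neumann algebras, and let $A,B$ be self-adjoint operators affiliated with $M$. If $AB$ is densely defined and bounded, then so is $\pi(A)\pi(B)$, and
$$\overline{\pi(A)\pi(B)}=\pi(\overline{AB}).\tag{3}$$
Indeed, $\overline{AB}$ commutes with the unitaries of $M'$, so it lies in $M$. The map $\pi$ becomes a unitary conjugation when both algebras are replaced by suitable multiples [D, 5.3.1]. The assertion is clear for a unitary conjugation, and it is unaffected by passing to or from direct sums of copies.

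We have $\Gamma\circ\iota=(\iota\otimes\iota)\circ\Gamma_H$, since both sides agree on each $\lambda_H(h)$. So (3), with $\pi=\iota\otimes\iota$, gives
$$\Omega_W=(\iota\otimes\iota)(\Omega_V)\in N\bar\otimes N,\qquad N=\iota(VN(H))=\lambda(H)''.$$
Applying $\iota\otimes\iota\otimes\iota$ transports the cocycle identity, so $W$ is a weight.

**The spectrum.** The set (1) is invariant under left multiplication by $\lambda(G)$. By the last display, $\iota(\tau)$ belongs to it exactly when $\tau\in\operatorname{Spec}A(H,V)$. By Lemma 3, each of its elements has the form $\lambda(g)\iota(\tau)$. This proves the formula.

**Fibres and topology.** Characters have norm at most $1$, and $(s,T)\mapsto\lambda(s)T$ is jointly continuous on bounded sets for the weak\* topology. So the parametrization is continuous.

Suppose $\sigma_j=\lambda(g_j)\iota(\tau_j)$ converges to $\sigma=\lambda(g)\iota(\tau)$. Since $\sigma$ kills all functions vanishing on $gH$, its support points lie in $gH$. Hence, for every open neighbourhood $O$ of $g$, some $v$ supported in $OH$ has $\langle\sigma,v\rangle\neq0$. Eventually $\langle\sigma_j,v\rangle\ne0$, which forces $g_j\in OH$. Thus $g_jH\to gH$.

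Applied to constant nets, this shows that $\sigma$ determines $gH$, and the description of the fibres follows. In general, pass to a subnet and choose $h_j\in H$ with $g_jh_j\to g$. Then
$$\iota(\lambda_H(h_j)^{-1}\tau_j)=\lambda(g_jh_j)^{-1}\sigma_j\longrightarrow\iota(\tau).$$
So the subnet lifts to a net converging to $(g,\tau)$, and the map is open. ∎

## 4. Proof of Theorem 2

It suffices to treat $G=H$. Indeed, $\iota$ carries $e^{i\partial\lambda_H(X)}$ to $e^{i\partial\lambda(X)}$ for $X\in\mathfrak h$. By (3), for $X\in C$,
$$\lambda(g)\,\iota\Big(\lambda_H(h)\,\overline{e^{i\partial\lambda_H(X)}V^{-1}}\Big)=\lambda(gh)\,\overline{e^{i\partial\lambda(X)}W^{-1}} .$$
Given the case $G=H$, Theorem 1 says that this is a continuous open surjection $G\times H\times C\to\operatorname{Spec}A(G,W)$ with the same fibres as $(g,h,X)\mapsto(gh,X)$. Theorem 2 follows.

The case $G=H$ is classical, and we recall the argument.

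### Compact $H$

Let $\operatorname{Trig}(H)$ be the algebra of coefficients of finite-dimensional representations. Its algebraic dual is $\prod_{\pi\in\widehat H}B(\mathcal H_\pi)$. The bounded families form $VN(H)$, and $\Gamma$ extends blockwise to the transpose of multiplication.

The weight $V$ is a family of invertible matrices. So the equation in (1) for $\tau\in VN(H)$ reads, block by block,
$$\Gamma(\tau V)=\tau V\otimes\tau V .$$
Thus $\operatorname{Spec}A(H,V)$ consists of the bounded families $zV^{-1}$, where $z$ is a character of $\operatorname{Trig}(H)$.

These characters, with pointwise convergence, form Chevalley's complexification $H_{\mathbb C}$. Its polar decomposition [BtD, III.8] says that
$$(h,X)\longmapsto\big(\pi(h)e^{i\,d\pi(X)}\big)_\pi$$
is a homeomorphism $H\times\mathfrak h\to H_{\mathbb C}$. The family $zV^{-1}$ is bounded exactly when $X\in C$. The topologies agree, because weak\* convergence in the unit ball is blockwise convergence.

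### Connected abelian $H$

Let $\Lambda=\mathbb R^a\times\mathbb Z^b$. We need the following standard observation.

> Let $\psi$ be a nonzero Radon measure on $\Lambda$ that is multiplicative on the convolution algebra $C_c(\Lambda)$. Then $\psi$ has a density $\chi$ that is a continuous homomorphism $\Lambda\to\mathbb C^\times$, and
> $$\chi(\gamma)=\psi(\delta_\gamma*k)/\psi(k)\quad\text{whenever }\psi(k)\ne0.\tag{4}$$

To see this, define $\chi$ by (4). Then $\psi(f)\psi(k)=\psi(f*k)=\psi(k)\int f\chi$. Multiplicativity of $\chi$ follows from $(\delta_\gamma*k)*(\delta_{\gamma'}*k)=(\delta_{\gamma+\gamma'}*k)*k$.

Now take $\Lambda=\widehat H\subset\mathfrak h^*$, so that $\gamma(\exp X)=e^{i\langle\gamma,X\rangle}$. Identify $VN(H)$ with $L^\infty(\Lambda)$ by sending $\lambda_H(h)$ to $\gamma\mapsto\gamma(h)$. Then $V$ becomes an almost everywhere submultiplicative function $w$, and $A(H,V)$ becomes the convolution algebra $L^1(\Lambda,w)$.

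The function $w$ is essentially bounded on each compact set $K$. Indeed, fix a compact set $B$ of positive measure. Choose $c$ so that $w\le c$ on $B\cup(K-B)$ outside a set of measure less than $|B|/2$. For each $\gamma\in K$, both $w(\beta)$ and $w(\gamma-\beta)$ are at most $c$ on a set of $\beta$ of positive measure. Hence $w\le c^2$ almost everywhere on $K$.

So $C_c(\Lambda)$ is a dense subalgebra of $L^1(\Lambda,w)$. By the observation, the characters are exactly the continuous homomorphisms $\chi$ with $\chi/w\in L^\infty$. By (4), the Gelfand topology is that of locally uniform convergence.

Finally, $\chi(\gamma)=\gamma(h)e^{-\langle\gamma,X\rangle}$ identifies $\operatorname{Hom}(\Lambda,\mathbb C^\times)$ homeomorphically with $H\times\mathfrak h$. The function $\chi/w$ corresponds to $\lambda_H(h)e^{i\partial\lambda_H(X)}V^{-1}$, which is bounded exactly when $X\in C$. ∎

### The characters as points of $G_{\mathbb C}$

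The character attached to $(g,X)$ is evaluation of the analytic continuation at $g\exp(iX)$. To see this, let $\xi$ lie in the dense domain of $e^{i\partial\lambda(X)}W^{-1}$. The element $u_{\xi,\eta}$ of $A(G,W)$ represents the function $f(s)=(\lambda(s)W^{-1}\xi\mid\eta)$. By the spectral theorem,
$$t\longmapsto f(g\exp tX)=(\lambda(g)e^{t\partial\lambda(X)}W^{-1}\xi\mid\eta)$$
extends continuously to the strip $0\le\operatorname{Im}t\le1$ and is holomorphic inside it. Its value at $t=i$ is the value of the character on $u_{\xi,\eta}$.

For the five families of [GLLST], the map $(g,X)\mapsto g\exp(iX)$ is a homeomorphism $G\times\mathfrak g\to G_{\mathbb C}$. So the right side of (2) is literally a subset of $G_{\mathbb C}$. For compact groups this is the polar decomposition above. For the others it can be read off in the coordinates of [GLLST].

- In $\mathbb H_{\mathbb C}$, the product $(y,z,x)\exp i(aX+bY+cZ)$ equals $(y+ib,\ z-\tfrac{ab}2+i(c+xb),\ x+ia)$.
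- In $\widetilde E(2)_{\mathbb C}$, let $S$ generate the rotations $\rho(t)$, and let $x,v\in\mathbb R^2$. The product $(x,t)\exp i(sS+v)$ has last coordinate $t+is$, and its translation part has imaginary part $\frac{\sinh s}{s}\rho(t)v$.

In both cases the parameters are recovered successively and continuously. The groups $\mathbb H_r$ and $E(2)$ are quotients of these two by discrete central subgroups.

## 5. Supplement: Laplacian and polynomial weights

Here $W^{-1}$ is bounded, so $\Gamma(W^{-1})\Omega_W=W^{-1}\otimes W^{-1}$. Consequently $u_{\xi,\eta}\mapsto u_{W^{-1}\xi,\eta}$ identifies $A(G,W)$ with an algebra of functions on $G$ under pointwise multiplication. We use this identification, and write $\Delta=\sum X_j^2$ for a basis $(X_j)$ of $\mathfrak g$.

**Theorem 4** ([GLLST, §8]). *Let $G=E(2)=\mathbb R^2\rtimes\mathbb T$, with the standard basis of $\mathfrak g$. For the weight $W=\exp\big(t\sqrt{-\partial\lambda(\Delta)}\big)$, $t>0$,*
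$$\operatorname{Spec}A(G,W)\cong\{(x,z)\in\mathbb C^2\times\mathbb C^\times:\ |\operatorname{Im}x|^2+(\log|z|)^2\le t^2\}.$$

*Proof.* View $\mathbb T$ as the unit circle in $\mathbb R^2=\mathbb C$, with arc length. The Plancherel decomposition of $G$ uses the representations
$$\pi_r(x,z)F(\theta)=e^{irx\cdot\theta}F(\bar z\theta),\qquad r>0,\quad F\in L^2(\mathbb T).$$
For $e_n(\theta)=\theta^{-n}$ we have $W_re_n=e^{t\sqrt{n^2+r^2}}e_n$. The algebra $A(G,W)$ consists of the functions
$$f(g)=\int_0^\infty\operatorname{Tr}(\pi_r(g)b_r)\,r\,dr,\qquad\|f\|=\int_0^\infty\|W_rb_r\|_1\,r\,dr<\infty .$$
For $k\in C_c(\mathbb R^2\times\mathbb Z)$, the choice $b_rF=\sum_n\big(\int_{\mathbb T}F(\theta)\theta^nk(r\theta,n)\,d\theta\big)e_n$ gives
$$f_k(x,z)=\sum_nz^n\int_{\mathbb R^2}k(\xi,n)e^{ix\cdot\xi}\,d\xi .$$
Clearly $f_kf_l=f_{k*l}$. The $f_k$ are dense, because the corresponding fields $W_rb_r$ include all products of a matrix unit with a function in $C_c(0,\infty)$. If $k$ is supported in the ball of radius $R$ about $0$, then
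$$\|f_k\|\le c\,(1+R)^3e^{tR}\|k\|_\infty .$$

Let $\varphi$ be a character. By the observation in Section 4, the measure $k\mapsto\varphi(f_k)$ has density $\chi(\xi,n)=e^{ix\cdot\xi}z^n$ for a unique $(x,z)\in\mathbb C^2\times\mathbb C^\times$. That is, $\varphi(f_k)=f_k(x,z)$. Put $p=(-\operatorname{Im}x,\log|z|)\in\mathbb R^3$. By (4) and the norm estimate,
$$e^{p\cdot\gamma}=|\chi(\gamma)|\le c'(1+|\gamma|)^3e^{t|\gamma|}\qquad(\gamma\in\mathbb R^2\times\mathbb Z).$$
Take $\gamma$ within distance $1$ of $Rp$ and let $R\to\infty$. This gives $|p|\le t$.

Conversely, suppose $|p|\le t$. Let $\sigma_r$ be the diagonal operator $e_n\mapsto z^ne^{-t\sqrt{n^2+r^2}}e_n$ followed by multiplication by $e^{irx\cdot\theta}$. By Cauchy–Schwarz,
$$\|\sigma_r\|\le\sup_n\exp\big(r|\operatorname{Im}x|+n\log|z|-t\sqrt{n^2+r^2}\big)\le1 .$$
So $f\mapsto\int\operatorname{Tr}(\sigma_rW_rb_r)\,r\,dr$ is a bounded functional. It sends $f_k$ to $f_k(x,z)$, so it is a character. The topologies agree by (4). ∎

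The last proof follows the outline in [GLLST], in shortened form.

**Theorem 5** ([GLLST, §10]). *Let $G$ be a connected Lie group. Suppose that the weight $W$ is either*

*(a) a positive multiple of $(1-\partial\lambda(\Delta))^m$, with $m\ge0$ an integer, or*

*(b) extended from a closed connected abelian subgroup, with weight function $w$ of polynomial growth and $1/w$ bounded.*

*Then the characters of $A(G,W)$ are the evaluations at points of $G$, and $A(G,W)$ is regular.*

*Proof.* Let $\mathcal D=C_c^\infty(G)$. In both cases $\mathcal D\subset\operatorname{dom}W$. Every test function is a finite sum of convolutions of test functions [DM], so $\mathcal D$ is spanned by the $u_{\xi,\eta}$ with $\xi,\eta\in\mathcal D$. Writing $\xi=W^{-1}(W\xi)$ shows that $\mathcal D\subset A(G,W)$. Thus $A(G,W)$ is regular on $G$, and it remains to show that every character is an evaluation.

In case (b), $e^{-\langle\gamma,X\rangle}/w(\gamma)$ is bounded exactly when $X=0$. So Theorem 2 applies with $C=\{0\}$.

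In case (a), we use the fact that a symmetric elliptic element of the enveloping algebra is essentially self-adjoint on the span of the vectors $a*\xi$, with $a\in\mathcal D$ and $\xi\in L^2(G)$ [NS]. Approximating $\xi$ by compactly supported functions shows that $\mathcal D$ is a core for $W$. Hence $W\mathcal D$ is dense in $L^2(G)$, and $\mathcal D$ is dense in $A(G,W)$.

Given a character $\varphi$, choose $v\in\mathcal D$ with $\varphi(v)=1$. Suppose the ideal $\mathcal D\cap\ker\varphi$ had no common zero. It would then contain a finite sum $f=\sum|f_j|^2$ that is positive on $\operatorname{supp}v$, and $v=f\cdot(v/f)$ would give $\varphi(v)=0$. So there is a common zero $g$. Then $\varphi$ is evaluation at $g$ on $\mathcal D$, and hence on all of $A(G,W)$. ∎
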